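\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bd}{\partial_\infty}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Discrete groups with conical limit sets in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

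\begin{abstract}
We classify the discrete isometry groups of a symmetric space of noncompact type whose limit points are all conical. They are the groups with quasiconvex orbits. Such a group is convex cocompact if and only if its Zariski closure is reductive, and this can fail. For a Zariski dense group, conicality of the limit points of one nondegenerate type already implies convex cocompactness.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a discrete subgroup of $G=\mathrm{Isom}(X)^0$, where $X$ is a symmetric space of noncompact type. Fix $o\in X$. The limit set $L_\Gamma$ consists of the accumulation points of $\Gamma o$ in the geometric boundary $\bd X$. We compare three ways in which the orbit can be close to the geodesics of $X$.

\begin{definition}
A point $\xi\in\bd X$ is a \emph{conical limit point} of $\Gamma$ if an unbounded sequence in $\Gamma o$ stays at bounded distance from a geodesic ray to $\xi$. The group $\Gamma$ is \emph{quasiconvex} if all geodesic segments with endpoints in $\Gamma o$ lie in a fixed neighborhood of finite radius of $\Gamma o$. It is \emph{convex cocompact} if it acts cocompactly on a nonempty closed convex invariant subset of $X$.
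\end{definition}

Convex cocompact groups are quasiconvex, and the limit points of a quasiconvex group are conical. In rank one both implications can be reversed \cite{Bo95}. In higher rank, Kleiner--Leeb \cite{KL} and Quint \cite{Qui} showed that a Zariski dense convex cocompact group is virtually a product of uniform lattices and convex cocompact groups of rank one. Fr\k{a}czyk--Lee \cite{FL} obtained a measure theoretic analogue. The work closest to ours is that of Kim \cite{Kim}, who proved that a \emph{Zariski dense} discrete group is convex cocompact if \emph{all} of its limit points are conical. In this paper we determine what happens when either of these two hypotheses is dropped.

The abstract of \cite{Kim}, unlike its theorem, does not mention Zariski density. In that generality the statement is false (Example \ref{ex}), and our main theorem describes all the exceptions. Call the identity component $H$ of the group of real points of the Zariski closure of $\Gamma$ the \emph{hull} of $\Gamma$. Write $H=R\ltimes U$, where $R$ is reductive and $U$ is the unipotent radical, with Lie algebra $\fu$. Let $\sigma:H\to R$ be the projection. A representation of $\mathfrak{so}(n,1)$ is \emph{spinorial} if the restricted coroot has only odd eigenvalues in it, that is, if $-1\in\mathrm{Spin}(n,1)$ acts as $-1$.

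\begin{theorem}\label{main}
For an arbitrary discrete subgroup $\Gamma$ of $G$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item All limit points of $\Gamma$ are conical.
\item $\Gamma$ is quasiconvex.
\item $\sigma$ maps $\Gamma\cap H$ isomorphically onto a discrete convex cocompact group, and a maximal $\R$-split torus of $R$ fixes no nonzero vector of $\fu$.
\end{enumerate}
When these conditions hold, $\Gamma$ is convex cocompact if and only if $U$ is trivial. Moreover, $U$ is then abelian and $\fu$ is a direct sum of $R$-submodules, on each of which just one noncompact simple factor of $R$ acts nontrivially. That factor has Lie algebra $\mathfrak{so}(n,1)$ for some $n\geq2$, and its action is spinorial.
\end{theorem}

So a discrete group is convex cocompact if and only if its limit points are conical and its hull is reductive. We also find the spaces in which the condition on the hull is superfluous.

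\begin{corollary}\label{spaces}
The following conditions on $X$ are equivalent.
\begin{enumerate}[\rm(a)]
\item Every discrete subgroup of $G$ whose limit points are all conical is convex cocompact.
\item The Lie algebra of $G$ does not contain $\mathfrak{sl}_3(\R)$.
\item Every irreducible factor of $X$ has rank one or has restricted root system $B_2$ or $BC_2$.
\end{enumerate}
\end{corollary}

Our second theorem concerns Zariski dense groups. The $G$-orbits in $\bd X$ are called \emph{types}, and in higher rank $L_\Gamma$ meets a continuum of them. Call $\xi\in\bd X$ \emph{nondegenerate} if a ray to $\xi$ has nonconstant projection to each irreducible factor of $X$. Regular points are nondegenerate, and if $X$ is irreducible then so are all points.

\begin{theorem}\label{onetype}
Let $\Gamma$ be a Zariski dense discrete subgroup of $G$ and let $\xi\in L_\Gamma$ be nondegenerate. If some nonempty relatively open subset of $L_\Gamma\cap G\xi$ consists of conical limit points, then $\Gamma$ is convex cocompact. In particular, if $X$ is irreducible of rank at least two and $\Gamma$ is not a uniform lattice, then the nonconical points are dense among the limit points of every type.
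\end{theorem}

Nondegeneracy is needed. For the product of a uniform lattice on $X_1$ and a nonuniform lattice on $X_2$, every point of $\bd X_1$ is conical.

The proof in \cite{Kim} uses an open set of types to fill the boundary of a flat with limit points. We use instead the centralizer of a loxodromic element and the acuteness of Weyl chambers, and then finish as in \cite{Kim}. That a single type suffices is also the key to Theorem \ref{main}, since we transfer conicality from $\Gamma$ to $\sigma(\Gamma)$ only on one closed invariant set.

\section{Preliminaries}

We regard $G$ as a linear group by the adjoint representation. Let $K$ be the stabilizer of $o$ and $\fg=\mathfrak k\oplus\fp$ the Cartan decomposition. For $0\neq w\in\fp$, write $[w]$ for the endpoint of the ray $e^{tw}o$, $t\geq 0$.

\subsection{Conical limit points}\label{s:conical}
The point $g[w]$ is conical if and only if $\Gamma$ contains elements
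\begin{equation}\label{eq:con}
\delta_n=g\,e^{t_nw}\,b_n\qquad\text{with } t_n\to\infty\text{ and }(b_n)\text{ bounded}.
\end{equation}
The ray from $o$ to a limit point is a limit of segments $[o,\gamma_no]$. This is why (2) implies (1) in Theorem \ref{main}.

The limit set, the conical limit set, the hull and quasiconvexity are unchanged on passing to a subgroup of finite index. The same is true of convex cocompactness: if a normal subgroup $\Gamma_0$ of finite index is cocompact on $C$, then $\Gamma$ is cocompact on a nonempty sublevel set of $\sum_{\gamma\in\Gamma/\Gamma_0}d(\cdot,\gamma C)$. Since $U$ is torsion free, condition (3) is unchanged too. \emph{We therefore assume from now on that $\Gamma\subset H$.}

The next two lemmas are versions of standard arguments; compare \cite[\S2.1]{KL} and the end of \cite[\S3]{Kim}.

\begin{lemma}\label{centralizer}
If $\gamma\in\Gamma$ fixes a conical limit point $\xi$, then $\xi$ is a conical limit point of the centralizer $Z_\Gamma(\gamma)$.
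\end{lemma}

\begin{proof}
The displacement of $\gamma$ is bounded along a ray to $\xi$. So for $\delta_n$ as in \eqref{eq:con} the sequence $\delta_n^{-1}\gamma\delta_n$ is bounded, and we may assume that it is constant. Then $\delta_n\delta_1^{-1}\in Z_\Gamma(\gamma)$ is again of the form \eqref{eq:con}.
\end{proof}

\begin{lemma}\label{dirichlet}
Suppose that $\Gamma$ preserves a nonempty closed convex set $C$ and that $C/\Gamma$ is not compact. Then there is $\zeta\in\bd C$ such that no point at Tits distance less than $\pi/2$ from $\zeta$ is conical.
\end{lemma}

\begin{proof}
There are $x_n\in C$ with $d(x_n,o)=d(x_n,\Gamma o)\to\infty$, and we may assume that $x_n\to\zeta\in\bd C$. The Busemann function $\lim\,(d(\cdot,x_n)-d(o,x_n))$ is $1$-Lipschitz and nonnegative on $\Gamma o$. Along a ray to $\xi$ its asymptotic slope is $-\cos\angle_T(\xi,\zeta)$, so it tends to $-\infty$ if $\angle_T(\xi,\zeta)<\pi/2$.
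\end{proof}

\subsection{The hull}\label{s:hull}
Every reductive subgroup of $H$, and every semisimple element of $H$, is conjugate under $U$ into $R$ \cite{Mo56}. Hence central semisimple elements lie in $R$, and a normal subgroup $H_1$ of $H$ which is itself a hull equals $(H_1\cap R)\ltimes(H_1\cap U)$.

By \cite{BT71}, $H$ lies in a parabolic subgroup $Q$ of $G$ whose unipotent radical contains $U$. By \cite{Mo55} we can choose $o$ so that $R$, and a Levi subgroup of $Q$ containing it, are stable under the Cartan involution. There is then $T\in\fp$, centralized by $R$, such that $Q$ is the set of $g$ for which
\begin{equation}\label{eq:sigma}
\sigma(g)=\lim_{t\to\infty}e^{-tT}ge^{tT}
\end{equation}
exists. This formula extends $\sigma$ to a homomorphism on $Q$. (If $U$ is trivial, take $T=0$.)

The orbit $Y=Ro$ is totally geodesic and splits as
$$Y=\fe\times Y',\qquad Y'=Y_1\times\dots\times Y_l,$$
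where $\fe$ is the intersection of $\fp$ with the center of the Lie algebra of $R$, and the $Y_i$ are irreducible of noncompact type. The group $R$ translates $\fe$ through a homomorphism $\tau:R\to\fe$, and it maps onto $G'=\prod G_i$, where $G_i=\mathrm{Isom}(Y_i)^0$. We extend both maps to $H$ by composing with $\sigma$, and denote images in $G'$ by a prime. Let $\fe_\Gamma$ be the span of $\tau(\Gamma)$.

\begin{lemma}\label{auslander}
The images of $\Gamma$ in $R/Z(R)$ and in $G'$ are discrete, and both maps have kernel $\Gamma\cap\sigma^{-1}(Z(R))$.
\end{lemma}

\begin{proof}
By Auslander's theorem \cite[Theorem 8.24]{Rag}, the closure of the image of a discrete group modulo a closed connected solvable normal subgroup has solvable identity component. In $R/Z(R)$ this component is normalized by a Zariski dense subgroup, so it is trivial. Now $R/Z(R)$ is the product of $G'$ and a compact group, and has trivial center. The image of $\Gamma$ meets the compact factor in a finite normal subgroup, which is central by Zariski density and hence trivial.
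\end{proof}

\subsection{Loxodromic elements}\label{s:lox}
Choose a maximal abelian subspace
$$\fa=\fe\oplus\fa',\qquad \fa'=\fa_1\oplus\dots\oplus\fa_l$$
of the intersection of $\fp$ with the Lie algebra of $R$. Write $w'$ and $w_i$ for the components of $w\in\fa$. Let $\fa^+\subset\fa'$ be an open Weyl chamber, $W$ the Weyl group, $M$ the centralizer of $\fa$ in $K\cap R$, and $P$ the corresponding minimal parabolic subgroup of $R$. Thus $R/P$ is the set of chambers of $\bd Y'$.

A point $g[w]\in\bd Y$, with $g\in R$ and $w'\in\overline{\fa^+}$, is called \emph{nondegenerate in $Y$} if all $w_i$ are nonzero. Two nonzero vectors in a closed Weyl chamber of an irreducible root system make an acute angle. Hence for such $w$,
\begin{equation}\label{eq:acute}
\langle v,w'\rangle>0\qquad\text{for all nonzero }v\in\overline{\fa^+}.
\end{equation}

For $g\in H$, the hyperbolic part of $\sigma(g)$ is conjugate in $R$ to $e^{\lambda(g)}$, where $\lambda(g)=\tau(g)+\lambda'(g)$ and $\lambda'(g)\in\overline{\fa^+}$. We call $g$ \emph{loxodromic} if $\lambda'(g)\in\fa^+$. In that case $\sigma(g)$ is conjugate to $me^{\lambda(g)}$ with $m\in M$, and $g$ has an attracting chamber $g^+$ and a repelling chamber $g^-$ in $R/P$. For $l\geq1$ we use the following facts from \cite{Be}.
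\begin{enumerate}[(B1)]
\item $R/P$ contains a unique minimal closed $\Gamma$-invariant set $\Lambda$. It is Zariski dense and contains $\gamma^+$ for every loxodromic $\gamma\in\Gamma$.
\item For a Zariski dense subgroup of $G'$, the vectors $\lambda'(\gamma)$ with $\gamma$ loxodromic generate a cone whose closure has nonempty interior in $\fa'$.
\item If $\gamma$ is loxodromic and $f\gamma^+$ is opposite to $\gamma^-$, then $f\gamma^k$ is loxodromic for large $k$. As $k\to\infty$ we have $(f\gamma^k)^+\to f\gamma^+$, $(f\gamma^k)^-\to\gamma^-$ and $\lambda'(f\gamma^k)/k\to\lambda'(\gamma)$.
\end{enumerate}
Given $f$ and a loxodromic $\gamma$, the hypothesis of (B3) holds after conjugating $\gamma$ by a suitable element of $\Gamma$, because it is a nonempty Zariski open condition on the conjugating element. Also, the Zariski closure of $\{\gamma^k:k\geq k_0\}$ contains $1$. So (B3) shows that the loxodromic elements of $\Gamma$ are Zariski dense in $H$.

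\begin{lemma}\label{avoid}
If $l\geq1$, then $\lambda(\Gamma)$ is not contained in a finite union of proper subspaces of $\fb=\fe_\Gamma\oplus\fa'$.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_r$ be nonzero linear forms on $\fb$. Since $\tau(\Gamma)$ is a group spanning $\fe_\Gamma$, there is $f\in\Gamma$ with $\varphi_j(\tau(f))\neq0$ whenever $\varphi_j$ vanishes on $\fa'$. By (B2) there is a loxodromic $\gamma\in[\Gamma,\Gamma]$ with $\varphi_j(\lambda'(\gamma))\neq0$ for all other $j$. After conjugating $\gamma$, (B3) gives $\varphi_j(\lambda(f\gamma^k))\neq0$ for all $j$ and large $k$.
\end{proof}

\subsection{Rigidity theorems}
We will use three known results.
\begin{enumerate}[(R1)]
\item \cite[Theorem 3.1]{KL}. Let $B$ be a top dimensional subbuilding of the Tits boundary of $Y'$ which is closed in the cone topology and does not lie in the boundary of a proper totally geodesic subspace. Then $B$ is a join $B_1\circ\dots\circ B_l$ with $B_i\subset\bd Y_i$, and $B_i=\bd Y_i$ if $Y_i$ has rank at least two.
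\item \cite{Qui}, see also \cite{KL}. A Zariski dense discrete convex cocompact subgroup of $G'$ has a finite index subgroup $\prod_J\Delta_J$, where $J$ runs over the parts of a partition of $\{1,\dots,l\}$ and $\Delta_J$ is discrete in $G_J=\prod_{j\in J}G_j$. If $G_J$ has real rank at least two, then $\Delta_J$ is an irreducible uniform lattice in $G_J$.
\item \cite[Chapter IX, Theorem 6.15]{Mar}. If $\Delta$ is an irreducible lattice in a group $G_J$ of real rank at least two, then $H^1(\Delta,V)=0$ for every finite dimensional real representation $V$ of $\Delta$.
\end{enumerate}

\section{Limit points of one type}

In this section the hull is reductive, so $H=R$. By Lemma \ref{auslander}, $\Gamma'$ is discrete and the kernel of $\Gamma\to\Gamma'$ is the center $Z$ of $\Gamma$. If $l=0$, then $\Gamma$ is cocompact on $\fe_\Gamma$. We assume that $l\geq1$ and prove the following form of Theorem \ref{onetype}.

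\begin{theorem}\label{reductive}
Let $\Gamma$ be discrete with reductive hull. Suppose that a closed $\Gamma$-invariant subset of $\bd Y$ consists of conical limit points and contains a point which is nondegenerate in $Y$. Then $\Gamma$ acts cocompactly on $\fe_\Gamma\times C_1\times\dots\times C_l$, where $C_i\subset Y_i$ is closed and convex and $C_i=Y_i$ if $Y_i$ has rank at least two. Moreover, $\tau(Z)$ spans $\fe_\Gamma$.
\end{theorem}

Write the nondegenerate point as $g_0[w]$ with $w'\in\overline{\fa^+}$. The map $gP\mapsto g[w]$ is continuous and equivariant, so (B1) gives
\begin{equation}\label{eq:star}
g[w]\text{ is conical whenever }gP\in\Lambda .
\end{equation}
Call a loxodromic element $\gamma\in\Gamma$ \emph{generic} if $\lambda'(\gamma)$ lies in none of the finitely many proper subspaces of $\fa'$ spanned by subsets of $Ww'$. Generic elements exist by (B2). If $\gamma$ is generic, then so is the element $f\gamma^k$ of (B3), for $f\in\Gamma$ and large $k$.

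Let $\gamma=gme^{\lambda(\gamma)}g^{-1}$ be generic. Its centralizer lies in $gMe^{\fa}g^{-1}$. The image of $Z_\Gamma(\gamma)$ under the proper homomorphism $gm_1e^vg^{-1}\mapsto v$ is a discrete subgroup $\mathcal L_\gamma$ of $\fa$. Let $V_\gamma$ be its span.

\begin{lemma}\label{flat}
We have $gsP\in\Lambda$ for every $s\in W$, and $\fa'\subset V_\gamma$.
\end{lemma}

\begin{proof}
Let $V'$ be the projection of $V_\gamma$ to $\fa'$. We first show that
\begin{equation}\label{eq:chamber}
V'\cap s\fa^+\neq\emptyset\quad\Longrightarrow\quad gsP\in\Lambda\ \text{ and }\ sw\in V_\gamma .
\end{equation}
The set $\{v\in V_\gamma:v'\in s\fa^+\}$ is a nonempty open cone in $V_\gamma$, so it meets the lattice $\mathcal L_\gamma$. This yields a loxodromic element of $\Gamma$ with attracting chamber $gsP$, and thus $gsP\in\Lambda$. By \eqref{eq:star} the point $g[sw]$ is conical. It is fixed by $\gamma$, so by Lemma \ref{centralizer} it is a limit point of the orbit $Z_\Gamma(\gamma)go=ge^{\mathcal L_\gamma}o$. Hence $sw\in V_\gamma$.

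Let $V_0$ be the span of $V'\cap Ww'$. Suppose that $V'$ contains a nonzero vector $v$ orthogonal to $V_0$. Since $V'$ contains the regular vector $\lambda'(\gamma)$, regular vectors are dense in $V'$. So $v$ lies in the closure of a chamber $s\fa^+$ which meets $V'$. Then $sw'\in V_0$ by \eqref{eq:chamber}, while $\langle v,sw'\rangle>0$ by \eqref{eq:acute}. This is a contradiction, so $V'=V_0$. As $\gamma$ is generic, we conclude that $V'=V_0=\fa'$.

Now \eqref{eq:chamber} applies to every $s\in W$. Thus $V_\gamma$ contains $Ww$, hence its average $w-w'$, and hence $Ww'$, which spans $\fa'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reductive}]
Let $B\subset\bd Y'$ be the union of the closed chambers belonging to $\Lambda$. We claim that the apartment spanned by two opposite chambers $c_1,c_2\in\Lambda$ lies in $B$. Fix a generic $\gamma$. By minimality there are $f_1,f_2\in\Gamma$ with $f_1\gamma^+$ close to $c_1$ and $f_2\gamma^-$ close to $c_2$. By (B3), for large $k$ the element $f_1\gamma^kf_2^{-1}$ is generic, and its attracting and repelling chambers are close to $c_1$ and $c_2$. The apartment they span lies in $B$ by Lemma \ref{flat}. Since $\Lambda$ is closed, the claim follows.

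We now follow \cite{Kim}. Let $c_1,c_2\in\Lambda$ be arbitrary. By Zariski density $c_2$ has an opposite in $\Lambda$, so $c_2$ lies in an apartment $\mathcal A\subset B$. By \cite[Lemma 3.10.2]{KL97}, a geodesic from an interior point of $c_1$ to an interior point of $c_2$ extends to a geodesic of length $\pi$ ending in $\mathcal A$. The apartment spanned by its endpoints contains $c_1$ and $c_2$, and lies in $B$ by the claim. So $B$ is a closed top dimensional subbuilding.

A totally geodesic subspace whose boundary contains $B$ contains all the maximal flats bounded by apartments of $B$. The smallest such subspace is $\Gamma'$-invariant, so it is $Y'$. Thus (R1) gives $B=B_1\circ\dots\circ B_l$. Let $C_i=Y_i$ if $Y_i$ has rank at least two, and let $C_i$ be the closed convex hull of $B_i$ otherwise. Then $\bd C_i=B_i$ (see \cite{Bo95}), so $C=\prod C_i$ is $\Gamma'$-invariant and $\bd C=B$.

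Every $\zeta\in B$ lies in a chamber $gP\in\Lambda$. By \eqref{eq:acute}, $\zeta$ is at Tits distance less than $\pi/2$ from $g[w']$. Projecting \eqref{eq:star} to $Y'$, we see that $g[w']$ is conical for $\Gamma'$. By Lemma \ref{dirichlet}, $\Gamma'$ is cocompact on $C$.

It remains to show that the span $\fe_0$ of $\tau(Z)$ equals $\fe_\Gamma$. Let $\gamma$ be generic. Since $\Gamma'$ is discrete, $\mathcal L_\gamma$ projects to a lattice in $\fa'$. An element of $Z_\Gamma(\gamma)$ giving a vector in the kernel of this projection has finite order in $\Gamma'$, so the kernel spans $\fe_0$. Therefore $\dim V_\gamma=\dim\fe_0+\dim\fa'$. By Lemma \ref{flat}, $V_\gamma=\fe_0\oplus\fa'$, and in particular $\tau(\gamma)\in\fe_0$. By (B3), every element of $\Gamma$ is a quotient $(f\gamma^k)\gamma^{-k}$ of two generic elements. So $\fe_0=\fe_\Gamma$. Hence $Z$ is cocompact on $\fe_\Gamma$ and $\Gamma$ is cocompact on $\fe_\Gamma\times C$.
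\end{proof}

\begin{proof}[Proof of Theorem \ref{onetype}]
Here $R=G$. Let $\xi\in G[w]$, with $w\in\overline{\fa^+}$ a unit vector. The set $\Lambda_w=\{g[w]:gP\in\Lambda\}$ is minimal. We recall why it contains $L_\Gamma\cap G\xi$.

Let $\eta=\lim\gamma_no\in G\xi$, and write $\gamma_n=k_ne^{v_n}h_n$ with $k_n,h_n\in K$ and $v_n\in\overline{\fa^+}$. We may assume that $k_n\to k$ and $h_n\to h$. Then $v_n/\|v_n\|\to w$ and $\eta=k[w]$. Choose $gP\in\Lambda$ with $hgP$ in the open Bruhat cell around $P$. For large $n$ we have $h_ng[w]=e^{x_n}[w]$, where $x_n$ is bounded in the sum of the root spaces $\fg_{-\alpha}$ with $\alpha(w)>0$. Since $\alpha(v_n)\to\infty$ for these roots, $\gamma_ng[w]\to\eta$. So $\eta\in\Lambda_w$.

It follows that $L_\Gamma\cap G\xi$ is minimal, so it is covered by the $\Gamma$-translates of the given open subset. It therefore consists of conical limit points, and Theorem \ref{reductive} applies.
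\end{proof}

\section{Proof of the main theorem}

We return to an arbitrary hull. The first two lemmas give the first half of condition (3).

\begin{lemma}\label{semisimple}
If all limit points of $\Gamma$ are conical, then all elements of $\Gamma$ are semisimple.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_e\gamma_h\gamma_u$ be the decomposition of $\gamma\in\Gamma$ into commuting elliptic, hyperbolic and unipotent parts, and suppose that $\gamma_u\neq1$. By the Jacobson--Morozov theorem, $\gamma_u$ lies in a subgroup locally isomorphic to $\SL_2(\R)$ which centralizes $\gamma_e\gamma_h$. This subgroup preserves a totally geodesic hyperbolic plane. For $x$ in that plane, $\gamma_u^{-k}x$ converges to the endpoint $\eta$ of a ray $e^{tv}x$, where $e^{tv}$ commutes with $\gamma_e\gamma_h$ and $e^{-tv}\gamma_ue^{tv}\to1$.

We claim that $\eta\in L_\Gamma$. This is clear if $\gamma_h=1$. Otherwise the points $\gamma_h^kx$ follow a geodesic ray at bounded distance. Its endpoint lies in $L_\Gamma$, because $d(\gamma^kx,\gamma_h^kx)=O(\log k)$. By conicality there are $\delta_n\in\Gamma$ and $k_n\to\infty$ with $d(\delta_nx,\gamma_h^{k_n}x)$ bounded. Then $d(\gamma^{-k_n}\delta_nx,\gamma_u^{-k_n}x)$ is bounded, which proves the claim.

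So $\eta$ is conical, and $\Gamma$ contains elements $\beta_n=e^{t_nv}b_n$ with $t_n\to\infty$ and $b_n\to b$. Then $\beta_n^{-1}\gamma\beta_n\to b^{-1}\gamma_e\gamma_hb$. By discreteness the sequence is eventually constant. So $\gamma$ is semisimple, a contradiction.
\end{proof}

\begin{lemma}\label{levi}
If all limit points of $\Gamma$ are conical, then $\sigma$ is injective on $\Gamma$, the center of $\Gamma$ lies in $R$, and $\sigma(\Gamma)$ is discrete and convex cocompact.
\end{lemma}

\begin{proof}
By Lemma \ref{semisimple}, $\Gamma\cap U$ is trivial. So $Z=\Gamma\cap\sigma^{-1}(Z(R))$ is the center of $\Gamma$. Its elements are semisimple and central in $H$, so $Z\subset R$. If $\sigma(\gamma_n)\to1$, then $\gamma_n\in Z$ for large $n$ by Lemma \ref{auslander}, and so $\gamma_n=\sigma(\gamma_n)$ is eventually trivial. Thus $\sigma(\Gamma)$ is discrete. If $l=0$ we are done, so let $l\geq1$.

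Extend $\fa$ to a maximal abelian subspace of $\fp$, with Weyl group $W_G$. By Lemma \ref{avoid} there is $\gamma\in\Gamma$ such that $\lambda(\gamma)$ lies in no $W_G$-translate of any of the subspaces $\{v\in\fb:v_i=0\}$. Since $\gamma$ is conjugate to $\sigma(\gamma)$, the point $\xi=\lim\gamma^ko\in L_\Gamma$ lies in $G[\lambda(\gamma)]$. Every limit point of $\sigma(\Gamma)$ has the form $g[v]$ with $g\in R$ and $v\in\fb$. Hence those limit points of $\sigma(\Gamma)$ which lie in $G\xi$ are nondegenerate in $Y$.

By the Bruhat decomposition, $Q$ has finitely many orbits in the compact manifold $G\xi$. They are locally closed, and the boundary of each is a union of orbits of smaller dimension. Let $O$ be an orbit of least dimension meeting $\overline{\Gamma\xi}$. Then $\mathcal M=O\cap\overline{\Gamma\xi}$ is a compact $\Gamma$-invariant subset of $L_\Gamma$. Any two points of $\bd X$ lie in a common apartment and $Q$ is transitive on $X$, so $O=Q[w]$ for some $w\in\fp$ commuting with $T$. If $q\in Q$ fixes $[w]$, then so does $\sigma(q)$, by \eqref{eq:sigma}. Therefore
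$$\rho:O\to G\xi,\qquad \rho(q[w])=\sigma(q)[w],$$
is well defined, continuous and $\sigma$-equivariant.

If $q[w]\in\mathcal M$, then $\Gamma$ contains elements $\delta_n=qe^{t_nw}b_n$ as in \eqref{eq:con}. Here $b_n\in Q$, and $\sigma(\delta_n)=\sigma(q)e^{t_nw}\sigma(b_n)$. So $\rho(\mathcal M)$ is a nonempty compact $\sigma(\Gamma)$-invariant set of conical limit points of $\sigma(\Gamma)$, and they are nondegenerate in $Y$. By Theorem \ref{reductive}, $\sigma(\Gamma)$ is convex cocompact.
\end{proof}

Next we separate the factors of rank one.

\begin{lemma}\label{product}
Suppose that the conclusions of Lemma \ref{levi} hold and that $U$ is nontrivial. Then $\fe$ centralizes $\fu$. After passing to a subgroup of finite index, $\Gamma$ is a product of commuting subgroups $\Gamma_J$, indexed by the parts of a partition of $\{1,\dots,l\}$, with the following properties.
\begin{enumerate}[\rm(i)]
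\item $\Gamma_J'$ is discrete and Zariski dense in $G_J$.
\item The hulls $H_J\supset\Gamma_J$ commute and generate $H$, and the groups $U_J=H_J\cap U$ generate $U$. The noncompact simple factors of $H_J\cap R$ are those of $R$ with index in $J$.
\item $U_J$ is trivial unless $J=\{i\}$ and $Y_i$ has rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{auslander}, the kernel of $\Gamma\to G'$ is the center $Z$ of $\Gamma$. Since $Z\subset R$ and $H\neq R$, we have $l\geq1$. Theorem \ref{reductive} applies to $\sigma(\Gamma)$, whose limit set is conical and contains nondegenerate points by (B2). So $\Gamma'$ is convex cocompact and $\tau(Z)$ spans $\fe_\Gamma$.

Let $\chi$ be a weight of $\fe$ on $\fu$, of multiplicity $d$. The determinant of $g\in R$ on the weight space is $e^{d\chi(\tau(g))}$. It equals $1$ on $Z$, which centralizes $H$. So $\chi$ vanishes on $\fe_\Gamma$. The determinant is then $1$ on $\sigma(\Gamma)$, and hence on $R$. Thus $\chi=0$.

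Apply (R2) to $\Gamma'$, and let $\Gamma_J$ be the preimage of $\Delta_J$ in $\Gamma$. For $I\neq J$ the images of $\Gamma_I$ and $\Gamma_J$ in $R/Z(R)$ commute, by Lemma \ref{auslander}. So $\sigma$ maps their commutators into the finite group $Z(R)\cap[R,R]$. Since $\sigma$ is injective, there are only finitely many such commutators. Hence the connected groups $H_I$ and $H_J$ commute. Replace each $\Gamma_J$ by $\Gamma_J\cap H_J$. The product of these groups has finite index in $\Gamma$, so the $H_J$ generate $H$ and are normal in it. Now (i) and (ii) follow from \S\ref{s:hull}.

Let $G_J$ have rank at least two. The group $H_J=(H_J\cap R)\ltimes U_J$ acts affinely on the vector space $U_J/[U_J,U_J]$, with $U_J$ acting by translations. The subgroup $Z\cap\Gamma_J\subset R$ acts trivially, so we get an affine action of the irreducible lattice $\Gamma_J'$. By (R3) it has a fixed point, which is then fixed by $H_J$. So $U_J$ is trivial.
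\end{proof}

For a part $J=\{i\}$ of rank one we write $\Gamma_i$, $H_i$, $U_i$ and $\fu_i$. In the next lemma we build a ray which drifts away from the orbit along the zero weight space. The drift is measured by a form of the Margulis invariant; compare the quasi-translations of \cite{Sm}.

\begin{lemma}\label{zero}
If all limit points of $\Gamma$ are conical, then $\fa$ centralizes no nonzero vector of $\fu$.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas \ref{levi} and \ref{product} there is an index $i$ of rank one such that the centralizer $U_0$ of $\fa_i$ in $U_i$ is nontrivial. We will construct a nonconical limit point.

\emph{Step 1: two elements of $\Gamma$.}
The group $\Theta=[\Gamma_i,\Gamma_i]$ is Zariski dense in $S=[H_i,H_i]$. By Lemma \ref{semisimple}, semisimple elements are Zariski dense in $H_i$ and in $S$. If the conjugates of a maximal torus are dense in a connected complex algebraic group, then a dimension count shows that the torus has the same dimension as its centralizer. It therefore fixes no nonzero vector in the Lie algebra of the unipotent radical. Applied to $H_i$, this shows that $U_i\subset S$. Applied to $S$, it shows that $\Ad(s)-1$ is invertible on $\fu_i$ for $s$ in a nonempty Zariski open subset of $S$.

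The group $S\cap R$ is semisimple of real rank one. By \S\ref{s:lox} applied to $\Theta$, we can choose $\gamma\in\Theta$ in this open subset with $\gamma'$ loxodromic in $G_i$. It is semisimple, so after conjugating $\Gamma$ by an element of $S$ we may assume that
$$\gamma=me^v,\qquad m\in M\cap S,\quad 0\neq v\in\fa_i .$$

The centralizer of $v$ in $S$ is $\mathcal Z=e^{\R v}\times((M\cap S)\ltimes U_0)$. It acts by affine isometries on the nonzero vector space $V=U_0/[U_0,U_0]$, for a suitable Euclidean norm. Here $U_0$ acts by translations, $M\cap S$ acts linearly, and $e^{\R v}$ acts trivially. By the choice of $\gamma$, the element $m$ fixes no nonzero vector of $V$.

Let $N^+$ and $N^-$ be the subgroups of $S$ corresponding to the positive and negative eigenvalues of $\ad v$. Multiplication $N^-\times\mathcal Z\times N^+\to S$ is an isomorphism onto a Zariski open subset \cite[Proposition 2.1.8]{CGP}. So there is
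$$f=n^-qn^+\in\Theta,\qquad n^\pm\in N^\pm,\quad q\in\mathcal Z,\qquad\text{with } y=q\cdot0\neq0 .$$

\emph{Step 2: an infinite product.}
Put $g_0=f$. We choose integers $k_j\to\infty$ inductively so that the elements $g_{j+1}=g_j\gamma^{k_j}f$ of $\Theta$ have decompositions $g_j=n_j^-q_jn_j^+$ in $N^-\mathcal ZN^+$. Given $g_j$, we have $(\gamma^{-k}n_j^+\gamma^k)n^-\to n^-$ as $k\to\infty$. So for large $k$,
$$(\gamma^{-k}n_j^+\gamma^k)\,n^-=\nu^-\epsilon\,\nu^+\in N^-\mathcal ZN^+,\qquad\text{with }\nu^-\to n^-,\ \epsilon\to1,\ \nu^+\to1 .$$
Denote the values of these factors at $k=k_j$ by $\nu_j^-,\epsilon_j,\nu_j^+$, and put $r_j=q_j\gamma^{k_j}$. Then
\begin{equation}\label{eq:rec}
n_{j+1}^-=n_j^-\,r_j\nu_j^-r_j^{-1},\qquad q_{j+1}=r_j\epsilon_jq,\qquad n_{j+1}^+=q^{-1}\nu_j^+q\,n^+ .
\end{equation}
We take each $k_j$ so large that $\nu_j^-,\epsilon_j,\nu_j^+$ stay in fixed compact sets. We also take it so large that conjugation by $r_{j-1}^{-1}r_j=\epsilon_{j-1}q\gamma^{k_j}$ is $\frac12$-Lipschitz for a fixed left invariant Riemannian metric on $N^-$.

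There is one more requirement. Put $x_j=q_j^{-1}\cdot0$, so that $|x_j|=|q_j\cdot 0|$ and
$$|x_{j+1}|=|m^{k_j}(\epsilon_j\cdot y)-x_j| .$$
Since $m$ fixes no nonzero vector, the Ces\`aro means of the sequence $k\mapsto\langle m^ky,x_j\rangle$ tend to $0$. So $\langle m^ky,x_j\rangle\leq|y|^2/8$ for arbitrarily large $k$. Taking for $k_j$ a large enough such $k$, we get
\begin{equation}\label{eq:drift}
|x_{j+1}|^2\geq|x_j|^2+|y|^2/2 .
\end{equation}
Write $q_j=e^{s_jv}u_jm_j$ with $u_j\in U_0$ and $m_j\in M\cap S$. Then $u_j$ leaves every compact set by \eqref{eq:drift}, and $s_{j+1}-s_j-k_j$ is bounded by \eqref{eq:rec}.

By \eqref{eq:rec} and the Lipschitz condition, $n_j^-$ converges to some $n_\infty\in N^-$. More precisely, $n_\infty=n_j^-r_j\omega_jr_j^{-1}$, where
$$\omega_j=\prod_{a\geq0}(r_j^{-1}r_{j+a})\,\nu_{j+a}^-\,(r_j^{-1}r_{j+a})^{-1}.$$
The factor with index $a$ is at distance $O(2^{-a})$ from $1$, so $\omega_j$ is bounded uniformly in $j$. For $0\leq k\leq k_j$ we obtain
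$$g_j\gamma^k=n_\infty q_j\gamma^k\,(\gamma^{k_j-k}\omega_j^{-1}\gamma^{k-k_j})\,(\gamma^{-k}n_j^+\gamma^k).$$
The two factors in parentheses are bounded. Hence there is a compact set $\mathcal B\subset H$ with
\begin{equation}\label{eq:track}
g_j\gamma^k\in n_\infty\,e^{(s_j+k)v}\,u_j\,\mathcal B\qquad\text{for all }j\text{ and }0\leq k\leq k_j .
\end{equation}

\emph{Step 3: the limit point.}
The point $[v]=\lim\gamma^ko$ lies in $L_\Gamma$ and is fixed by $\mathcal ZN^+$. So $n_\infty[v]=\lim g_j[v]$ lies in $L_\Gamma$. Suppose that it is conical, and let $\delta_n=n_\infty e^{t_nv}b_n$ be as in \eqref{eq:con}. Choose $j=j(n)\to\infty$ and $k=k(n)\in[0,k_j]$ with $s_j+k-t_n$ bounded. By \eqref{eq:track}, the element $\delta_n^{-1}g_j\gamma^k$ of $\Gamma$ is obtained from $u_j$ by multiplying on both sides by bounded elements of $H$. Its image under $\sigma$ is therefore bounded. Since $\sigma$ is injective on $\Gamma$ with discrete image, these elements range over a finite set. So $u_{j(n)}$ is bounded, a contradiction.
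\end{proof}

We turn to the converse.

\begin{lemma}\label{converse}
If condition {\rm(3)} holds, then $\fu$ has the form described in Theorem \ref{main} and $\Gamma$ is quasiconvex.
\end{lemma}

\begin{proof}
We may assume that $U$ is nontrivial. The unipotent part of a central element of $\Gamma$ is central in $H$, so it lies in $U$ and is centralized by $\fa$. It is therefore trivial, and the center $Z$ of $\Gamma$ lies in $R$. Thus Lemma \ref{product} applies.

The subspaces $\fe$ and $\fa_j$, $j\neq i$, act trivially on $\fu_i$. So $\fa_i$ has no zero weight on $\fu_i$, and $\fu=\bigoplus\fu_i$. Suppose that $\fu_i\neq0$, and let $h\in\fa_i$ be the coroot of the longest positive restricted root of $G_i$. It is the neutral element of an $\mathfrak{sl}_2$-triple and does not have the eigenvalue $0$ on $\fu_i$. So all its eigenvalues on $\fu_i$ are odd, which forces $[\fu_i,\fu_i]=0$. If $G_i$ had restricted roots $\alpha$ and $2\alpha$, then $\alpha(h)=1$, so the root space of $\alpha$ would act trivially on $\fu_i$. By simplicity $h$ would too, which is impossible. Hence $G_i$ has Lie algebra $\mathfrak{so}(n,1)$, and $\fu_i$ is spinorial.

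Write $\gamma=e^{c(\gamma)}\sigma(\gamma)$ with $c(\gamma)=\sum c_i(\gamma)\in\bigoplus\fu_i$. Then
$$c(\gamma\delta)=c(\gamma)+\Ad(\sigma(\gamma))c(\delta).$$
If $\gamma=\prod\gamma_J$ with $\gamma_J\in\Gamma_J$, then $c_i(\gamma)=c(\gamma_i)$, and $c$ vanishes on $Z$. So $c_i(\gamma)$ depends only on the coordinate of $\gamma'$ in the discrete group $\Gamma_i'$. In particular,
\begin{equation}\label{eq:bounded}
c_i\text{ is bounded on each subset of $\Gamma$ with bounded image in }G_i .
\end{equation}

Let $\gamma\in\Gamma$, and write $\sigma(\gamma)=k_1e^vk_2$ with $k_1,k_2\in K\cap R$ and $v\in\fa$. All bounds below are independent of $\gamma$. Since $\sigma(\Gamma)$ is quasiconvex, there are $\gamma_t\in\Gamma$ for $0\leq t\leq1$, with $\gamma_0=1$ and $\gamma_1=\gamma$, such that
$$\sigma(\gamma_t)=k_1e^{tv}b_t\qquad\text{with }b_t\in R\text{ bounded}.$$
Put $y(t)=\Ad(k_1^{-1})c(\gamma_t)$, so that $y(0)=0$ and
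$$y(s)-y(t)=\Ad(e^{tv}b_t)\,c(\gamma_t^{-1}\gamma_s).$$
Let $y_\chi$ be the component of $y$ for a weight $\chi$ of $\fa$ on $\fu_i$. Then $|\chi(v)|$ is a fixed positive multiple of $\|v_i\|$. So if $|s-t|\,|\chi(v)|\leq1$, the image of $\gamma_t^{-1}\gamma_s$ in $G_i$ is bounded, and \eqref{eq:bounded} gives
$$\|y_\chi(s)-y_\chi(t)\|\leq De^{t\chi(v)}$$
for a constant $D$.

Put $y^*_\chi=y_\chi(0)$ if $\chi(v)\geq0$, and $y^*_\chi=y_\chi(1)$ otherwise. Move from $t$ to that endpoint of $[0,1]$ in steps of length $1/|\chi(v)|$, the last step possibly being shorter. Summing the geometric series, we get $\|y_\chi(t)-y_\chi^*\|\leq2De^{t\chi(v)}$. With $y^*=\sum y_\chi^*$, it follows that $z_t=\Ad(e^{-tv})(y(t)-y^*)$ is bounded, and
$$\gamma_t=k_1e^{y(t)}e^{tv}b_t=k_1e^{y^*}e^{tv}\cdot e^{z_t}b_t .$$
So the geodesic segment $t\mapsto k_1e^{y^*}e^{tv}o$ stays at bounded distance from $\gamma_to$. Its endpoints are at bounded distance from $o$ and $\gamma o$. By convexity of the distance, $[o,\gamma o]$ lies at bounded distance from $\Gamma o$.
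\end{proof}

The last lemma is implicit in \cite{KL}. We include a direct proof.

\begin{lemma}\label{ccred}
The hull of a convex cocompact discrete group is reductive.
\end{lemma}

\begin{proof}
Let $\Gamma$ be cocompact on the closed convex set $C$, let $\Sigma$ be a finite generating set, and put $F(x)=\sum_{s\in\Sigma}d(x,sx)^2$. Projection to $C$ does not increase $F$. So $F$ has a minimizing sequence $\delta_nx_n$ with $\delta_n\in\Gamma$ and $(x_n)$ bounded. By discreteness we may assume that $\delta_n^{-1}s\delta_n$ is independent of $n$ for each $s\in\Sigma$. Then $F(\delta_nx_n)=F(\delta_1x_n)$, so $F$ attains its minimum at some point $x$.

Suppose that $U$ is nontrivial. Then $T\neq0$, and $\Gamma$ fixes $[T]$. Let $\phi$ be the geodesic with $\phi(0)=x$ and $\phi(\infty)=[T]$. Each function $d(\phi(t),s\phi(t))^2$ is nonincreasing. By minimality it is constant for $t\geq0$, and by analyticity it is constant on $\R$. So $\Gamma$, and hence $H$, also fixes $\phi(-\infty)$. Thus $H$ lies in a Levi subgroup of $Q$. This is impossible, since $U$ lies in the unipotent radical of $Q$.
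\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{levi} and \ref{zero} show that (1) implies (3). Lemma \ref{converse} shows that (3) implies (2), and describes $\fu$. We noted in \S\ref{s:conical} that (2) implies (1). If (3) holds and $U$ is trivial, then $\Gamma=\sigma(\Gamma)$ is convex cocompact. If $U$ is nontrivial, then $\Gamma$ is not convex cocompact by Lemma \ref{ccred}.
\end{proof}

\section{Examples and radially cocompact groups}

The groups with nontrivial $U$ allowed by Theorem \ref{main} do exist. Reducible representations of the following shape were studied, for surface groups, by Barbot \cite{Ba}.

\begin{example}\label{ex}
Let $\Gamma\subset\SL_3(\R)$ be generated by
$$\begin{pmatrix}3&0&0\\0&1/3&0\\0&0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}5/3&4/3&1\\4/3&5/3&0\\0&0&1\end{pmatrix}.$$
The upper left blocks are hyperbolic elements of $\SL_2(\R)$ with perpendicular axes and translation length $2\log3$. Since $\tanh(\log3)=4/5>\cos(\pi/4)$, they freely generate a Schottky group. So $\Gamma$ is discrete, and projects isomorphically onto a Zariski dense convex cocompact subgroup of $\SL_2(\R)$. As affine maps of $\R^2$, the two generators have no common fixed point. Hence the hull is $\SL_2(\R)\ltimes\R^2$, and the weights on $\fu=\R^2$ are $\pm1$. By Theorem \ref{main}, every limit point of $\Gamma$ is conical, but $\Gamma$ is not convex cocompact.
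\end{example}

\begin{proof}[Proof of Corollary \ref{spaces}]
If $\fg$ contains $\mathfrak{sl}_3(\R)$, then $\SL_3(\R)$ embeds algebraically in $G$. The image of Example \ref{ex} satisfies (3) with $U$ nontrivial. So (a) implies (b).

By \cite[Th\'eor\`eme 7.2]{BT65}, each simple factor of $\fg$ contains a split subalgebra whose root system consists of the nonmultipliable restricted roots. A split simple Lie algebra of rank at least two contains $\mathfrak{sl}_3(\R)$ unless it has type $B_2$. So (b) implies (c).

Assume (c), and suppose that (a) fails. By Theorem \ref{main} there is a hull $R\ltimes U$, an $\mathfrak{sl}_2$-triple $(e,h,f)$ in the Lie algebra of $R$, and a nonzero $x\in\fu$ with
$$[h,x]=-x,\qquad [x,[x,e]]=0 .$$
The second relation holds because $\fu$ is abelian. The element $T$ of \S\ref{s:hull} commutes with the triple, and $x$ is a sum of eigenvectors of $\ad T$ with positive eigenvalues. Project everything to a simple factor of $\fg$ in which $x$ is nonzero, and then replace $x$ by its component with the largest eigenvalue of $\ad T$. Both relations persist, and $h$ and $T$ remain nonzero.

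Now $h$ and $T$ are commuting hyperbolic elements, orthogonal for the Killing form. By (c) they span a Cartan subspace of the factor, which has type $B_2$ or $BC_2$. The vectors $e$ and $x$ are root vectors for roots $\beta$ and $\mu$ with $\beta(T)=0<\mu(T)$, and $h$ is the coroot $\beta^\vee$. Since $\mu(\beta^\vee)=-1$ and the two roots are not proportional, they make an angle of $3\pi/4$. So $\beta(\mu^\vee)=-2$. The vector $x$ belongs to an $\mathfrak{sl}_2$-triple with neutral element $\mu^\vee$, for which $e$ has weight $-2$. Hence $[x,[x,e]]\neq0$, a contradiction.
\end{proof}

Finally, consider the radially cocompact groups of Link \cite{Li04}. For such a group, the rays from $o$ to the radial limit points lie in a fixed neighborhood of $\Gamma o$, and every conical limit point is radial. Kim \cite{Kim} showed that Zariski dense radially cocompact groups are convex cocompact. The following statement extends this.

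\begin{corollary}
Let $\Gamma$ be discrete with reductive hull. Suppose that there is $c>0$ such that the ray from $o$ to every conical limit point lies in the $c$-neighborhood of $\Gamma o$. Then $\Gamma$ is convex cocompact.
\end{corollary}

\begin{proof}
We may assume that $l\geq1$. The uniform bound passes to limits of rays, so the set of conical limit points is closed. It is invariant, and it contains the nondegenerate point $\lim\gamma^ko$ for any loxodromic $\gamma\in\Gamma$. Now apply Theorem \ref{reductive}.
\end{proof}

The group in Example \ref{ex} is quasiconvex, so it satisfies the uniform bound. Hence reductivity cannot be dropped from this corollary.

\end{document}
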